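# The capacity of the four-dimensional random walk range to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah, Schapira and Sousi proved a law of large numbers and a non-Gaussian central limit theorem for the capacity of the range of simple random walk on $\mathbb Z^4$. We extend these to an asymptotic expansion of arbitrary order, valid in every $L^p$ and almost surely, for symmetric walks with $2+\delta$ moments. We also expand the mean to all orders. For simple random walk,
$$\mathbb E\,\mathrm{Cap}(\mathcal R_n)=\frac{\pi^2}{8}\,\frac{n}{\log n-\log\log n+c+o(1)}.$$
The $\log\log n$ correction is larger than the fluctuations, and it is absent for the volume of the planar range.

## 1. Introduction

Let $S$ be a random walk on $\mathbb Z^4$ started at $0$. We assume throughout that the step distribution is symmetric, that its support generates $\mathbb Z^4$, and that $\mathbb E|S_1|^{2+\delta}<\infty$ for some $\delta\in(0,1]$. Let $\Sigma$ be its covariance matrix, and put
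$$\kappa=\frac1{2\pi^2\sqrt{\det\Sigma}},\qquad \mathcal R_n=\{S_0,\dots,S_n\},\qquad \mathrm{Cap}(A)=\sum_{x\in A}\mathbb P_x(S_i\notin A\ \text{for all } i\ge1).$$
For simple random walk, $\kappa=8/\pi^2$. We write $L=\log n$ and $\overline X=X-\mathbb EX$. For independent copies $S^1,S^2,S^3$ of $S$, let
$$q(a,b)=\mathbb P\big((S^1[0,a]\cup S^2[0,b])\cap S^3[1,\infty)=\varnothing,\ 0\notin S^1[1,a]\big).$$

### Previous results

The following results concern simple random walk. Lawler [11] proved $q(n,n)\sim\pi^2/(8L)$. Asselah, Schapira and Sousi [3] deduced
$$\mathbb E\,\mathrm{Cap}(\mathcal R_n)=(1+o(1))\frac{\pi^2n}{8L},\tag{1.1}$$
and Chang [6] proved the weak law of large numbers. In [4], Asselah, Schapira and Sousi proved the strong law, the asymptotics of the variance, and
$$\frac{L^2}{n}\,\overline{\mathrm{Cap}(\mathcal R_n)}\ \Longrightarrow\ -\frac{\pi^4}4\gamma_G([0,1]^2).\tag{1.2}$$
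Here $\gamma_G([0,1]^2)$ is the renormalized integral $\iint(2\pi^2|B_s-B_t|^2)^{-1}ds\,dt$ of a standard Brownian motion $B$ in $\mathbb R^4$. It is nondegenerate and non-Gaussian. Since then, Dembo and Okada [7] have proved laws of the iterated logarithm, and Adhikari–Okada [1] and Adhikari–Park [2] have proved moderate deviation principles.

These fluctuation results are all centred at the mean, which (1.1) does not determine on the scale $n/L^2$. To our knowledge, neither the second term of the mean nor any fluctuation term beyond (1.2) was known. For the *volume* in dimension two, expansions to all orders are due to Le Gall [13] for the Wiener sausage and to Bass and Rosen [5] for the range.

### New results

Let $Y_i=\Sigma^{-1/2}S_i$. Götze and Zaitsev [10] proved that, for each $n$, one can couple $(Y_i)_{i\le n}$ with a standard Gaussian walk so that the maximal distance has $(2+\delta)$-th moment at most $Cn$. Apply this independently on dyadic blocks and fill in Brownian bridges. This gives a standard Brownian motion $W$ with
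$$\mathbb E\max_{i\le n}|Y_i-W_i|\le Cn^{1/(2+\delta)}\qquad\text{for all }n\ge1.\tag{1.3}$$
Fix such a coupling, and set
$$W^{(n)}_t=n^{-1/2}W_{nt}\quad(0\le t\le1),\qquad g_n=\frac\kappa n\,\mathbb E\,\mathrm{Cap}(\mathcal R_n).$$
We call an object *universal* if it does not depend on the step distribution.

**Theorem 1 (fluctuations).** There are universal Brownian functionals $\gamma_2,\gamma_3,\dots$, centred and with all moments finite, such that for every $N\ge1$,
$$\frac\kappa n\mathrm{Cap}(\mathcal R_n)=g_n+\sum_{k=2}^Ng_n^k\,\gamma_k(W^{(n)})+\mathcal E_N(n),$$
where $\|\mathcal E_N(n)\|_p=O(L^{-N-1})$ for every $p<\infty$, and almost surely $\mathcal E_N(n)=O(L^{-N-1+\varepsilon})$ for every $\varepsilon>0$. Moreover, $\gamma_2=-2\pi^2\gamma_G([0,1]^2)$ and, in every $L^p$,
$$\gamma_3(B)=\lim_{\eta\downarrow0}\ \overline{\int_0^1\Big(1+\log\eta+\int_0^1\frac{\mathbf 1\{|s-t|>\eta\}}{|B_s-B_t|^2}\,ds\Big)^2dt}.$$

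**Theorem 2 (the mean).** There are universal constants $b_1,b_2,\dots$ and a constant $c_S$, depending on the walk, such that for every $N\ge0$,
$$\frac1{g_n}+\log\frac1{g_n}+\sum_{k=1}^Nb_kg_n^k=L+c_S+O(L^{-N-1}).\tag{1.4}$$
Consequently, there are universal monic polynomials $P_k$ of degree $k$ such that
$$\mathbb E\,\mathrm{Cap}(\mathcal R_n)=\frac n\kappa\sum_{k=0}^N\frac{P_k(\log L-c_S)}{L^{k+1}}+O\Big(\frac{n(\log L)^{N+1}}{L^{N+2}}\Big).\tag{1.5}$$
The first three are $P_0=1$, $P_1(y)=y$ and $P_2(y)=y^2-y+b_1$.

Thus, to all orders in $1/\log n$, the step distribution enters only through $\kappa$ and $c_S$. Given Theorem 2, the cases $N=1,2$ of Theorem 1 contain the strong law, the limit (1.2) and the variance asymptotics of [4]. We also obtain a new centring and the exact rate of convergence in (1.2).

**Corollary 3.** In distribution and with all moments,
$$\frac{\kappa L^2}n\Big(\mathrm{Cap}(\mathcal R_n)-\frac n{\kappa L}-\frac{n\log L}{\kappa L^2}\Big)\ \longrightarrow\ \gamma_2-c_S .$$
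For $1\le p<\infty$, the $p$-Wasserstein distance between the laws of $\kappa L^2n^{-1}\overline{\mathrm{Cap}(\mathcal R_n)}$ and $\gamma_2$ equals
$$2\|\gamma_2\|_p\frac{\log L}L+O(1/L).$$

For the volume of the planar range, the second term of the mean is $O(n/L^2)$ [14]. The familiar analogy between the two problems therefore fails at second order.

**Theorem 4 (non-intersection).** There are universal constants $d_3,d_4,\dots$ such that for every $N\ge2$,
$$\kappa\, q(n,n)=g_n-g_n^2+\sum_{k=3}^Nd_kg_n^k+O(L^{-N-1}).$$
In particular, $1/(\kappa q(n,n))=L-\log L+c_S+1+O(L^{-1}\log L)$.

These series are asymptotic. We do not claim that they converge, and we do not evaluate $c_S$ in closed form.

### Method

We expand the whole equilibrium measure, viewed as a measure on time. It satisfies an exact quadratic identity, (2.7) below, which involves the Green function only between disjoint time intervals. Since the measure has size $1/L$, an expansion to order $N$ determines the quadratic term to order $N+1$. This gives an induction.

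The identity is a relative of the decomposition formula of [4]. Dyadic splitting followed by centring is Le Gall's method [12]. The integral in Section 3 is of Young type, and the change of variable in (1.4) is the classical Fatou coordinate of a parabolic fixed point. Flow equations like (6.2) are familiar from the non-rigorous renormalization of intersection problems [8]. Our proofs use none of the earlier limit theorems for the capacity.

## 2. Preliminaries

### Conventions

From now on $n$ is a large *real* number, and Brownian functionals are evaluated at $B=W^{(n)}$. Their joint law does not depend on $n$.

An *interval* is a set $[a,b)\subset[0,1)$. We write $\mathcal D_j(I)$ for the partition of $I$ into $2^j$ equal intervals, and $D_-,D_+$ for the two halves of an interval $D$. Constants, including thresholds for $n$, never depend on the intervals.

For deterministic $w\ge0$, we write $X=O_*(w)$ if, for all $p<\infty$ and $\varepsilon,A>0$,
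$$\|X\|_p\le C_{p,\varepsilon,A}\,(L^\varepsilon w+L^{-A}).$$
To prove $X=O_*(tL^{-k})$ uniformly in $t\in[0,1]$, it suffices to show that
$$\|X\|_p\le C_{p,\varepsilon,A}(t^{1-\varepsilon}L^{-k+\varepsilon}+L^{-A})\quad\text{for all }p,\varepsilon,A.\tag{2.1}$$
To see this, treat $t\ge L^{-2A}$ and $t<L^{-2A}$ separately.

We use the Marcinkiewicz–Zygmund inequality: for independent $\xi_i$ and $p\ge2$,
$$\Big\|\sum_i\overline{\xi_i}\Big\|_p\le C_p\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2}.\tag{2.2}$$

### The Green function

Let $G(x)=\sum_{i\ge0}\mathbb P(S_i=x)$. The standard bound $\sup_x\mathbb P(S_i=x)\le C(1+i)^{-2}$ [15, §7] gives
$$\sup_z\mathbb EG(z+S_i)\le \frac C{1+i},\qquad \mathbb E(|Y_i|\vee1)^{-3}\le C(1+i)^{-3/2}.\tag{2.3}$$
Expanding an integer power, ordering the times and using the Markov property, we obtain
$$\Big\|\sum_{i\le n}G(S_i)\Big\|_p\le C_pL.\tag{2.4}$$

**Lemma 2.1.** We have $G(x)\ge c(1+|x|)^{-2}$. With $\theta_0=\delta/(4+\delta)$, we also have
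$$\mathbb E\big|G(S_i)-\kappa(|Y_i|\vee1)^{-2}\big|\le Ci^{-1-\theta_0}\qquad(i\ge1).$$

*Proof.* Let $\varphi$ be the characteristic function of $S_1$. On $[-\pi,\pi]^4$,
$$1-\varphi(\xi)=\tfrac12\xi\cdot\Sigma\xi+O(|\xi|^{2+\delta}),\qquad 1-\varphi(\xi)\ge c|\xi|^2 .$$
Let $p_t$ be the kernel of the rate-one continuous-time walk, whose Fourier transform is $e^{-t(1-\varphi)}$. Let $\tilde p_t$ be the $N(0,t\Sigma)$ density. Fourier inversion gives $\sup_x|p_t(x)-\tilde p_t(x)|\le Ct^{-2-\delta/2}$ for $t\ge1$. Also,
$$G(x)=\int_0^\infty p_t(x)\,dt,\qquad \kappa|\Sigma^{-1/2}x|^{-2}=\int_0^\infty\tilde p_t(x)\,dt .$$
Integrating over $t\ge t_0+|x|^2$, with $t_0$ a large constant, gives the lower bound.

For the second claim, split both integrals at $T\ge1$. Since $\sum_{x\ne0}(p_t+\tilde p_t)(x)\le C$ and $\mathbb P(S_i=x)\le Ci^{-2}$, the expectation is at most $C(Ti^{-2}+T^{-1-\delta/2})$. This bound includes the contribution of $\{S_i=0\}$. Take $T=i^{4/(4+\delta)}$. ∎

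### The equilibrium measure on time

For an interval $I$, let $A=\{S_i:i\in nI\cap\mathbb Z\}$. If $i$ is the last index in $nI$ at which the site $x=S_i$ is visited, let $e^I(i)$ be the probability that an independent walk from $x$ never returns to $A$. Otherwise let $e^I(i)=0$. Define
$$\mu_n^I=\frac\kappa n\sum_{i\in nI}e^I(i)\,\delta_{i/n},\qquad M_n(I)=\mu_n^I(I)=\frac\kappa n\mathrm{Cap}(A),\qquad K_n\Big(\frac in,\frac ln\Big)=\frac n\kappa G(S_i-S_l).$$
With $\lambda_n=n^{-1}\sum_i\delta_{i/n}$, we have
$$0\le\mu_n^I\le\kappa\lambda_n.\tag{2.5}$$
The variables $M_n(I)$ for disjoint intervals are independent. The last-exit decomposition says that
$$\int_IK_n(s,t)\,\mu_n^I(dt)=1\qquad(s\in I\cap n^{-1}\mathbb Z).\tag{2.6}$$

Let $J\subset I$ be an interval. Integrate (2.6) against $\mu_n^J(ds)$, and evaluate the part $t\in J$ using (2.6) for $J$. This gives the key identity
$$\mu_n^I(J)=M_n(J)-\tau_n(I,J),\qquad \tau_n(I,J):=\iint_{J\times(I\setminus J)}K_n(s,t)\,\mu_n^J(ds)\,\mu_n^I(dt)\ge0.\tag{2.7}$$
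If $I$ is the disjoint union of intervals $J$ and $J'$, it follows that
$$M_n(I)=M_n(J)+M_n(J')-\chi_n(J,J'),\qquad \chi_n(J,J'):=\tau_n(I,J)+\tau_n(I,J').\tag{2.8}$$

Let $F$ be the linear interpolation of $F(i)=\mathbb E\,\mathrm{Cap}\{S_0,\dots,S_{i-1}\}$, with $F(0)=0$. Adding a point increases capacity by an amount in $[0,1]$, so $F$ is $1$-Lipschitz. Put
$$g=g(n)=\kappa F(n)/n,\qquad f_n(t)=\kappa F(nt)/n .$$
Then $\mathbb EM_n(I)=f_n(|I|)+O(1/n)$, and $f_n(t)=t\,g(nt)$. For integer $n$, $|g(n)-g_n|\le\kappa/n$.

**Lemma 2.2.** $c/L\le g(n)\le C/L$.

*Proof.* We may take $n$ to be an integer. Write $e=e^{[0,1)}$, $A=\{S_i:i<n\}$ and $v_i=\sum_{l<n}G(S_l-S_i)$. Summing (2.6) gives $n=\sum_{i<n}e(i)v_i$.

The kernel $G$ is positive semidefinite, so Cauchy–Schwarz and (2.6) give $n^2\le\mathrm{Cap}(A)\sum_iv_i$. The lower bound follows from (2.3) and Jensen's inequality.

For any $c_1>0$, the same identity gives
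$$\mathrm{Cap}(A)\le n/(c_1L)+\#\{i<n:v_i<c_1L\}.$$
It therefore suffices to find $c_1$ with $\mathbb P\big(\sum_{i\le\sqrt n}G(S_i)<c_1L\big)\le C/L$. Let $h=\lfloor\frac12\log_4n\rfloor$ and $m_k=2^{-k}\max_{i\le4^k}|S_i|$. By Lemma 2.1 and convexity,
$$\sum_{i\le\sqrt n}G(S_i)\ge c\sum_{k=1}^h(1+m_k)^{-2}\ge ch\Big(1+\frac1h\sum_{k=1}^hm_k\Big)^{-2}.$$
Put $\xi_0=|S_1|$ and $\xi_l=2^{-l}\max_{4^{l-1}\le i\le4^l}|S_i-S_{4^{l-1}}|$ for $l\geq 1$. These variables are independent, with bounded second moments by Doob's inequality, and $m_k\le\sum_{l\le k}2^{l-k}\xi_l$. By Chebyshev's inequality, $\sum_{k\le h}m_k\le2\sum_{l\le h}\xi_l\le Ch$ outside an event of probability $C/h$. ∎

## 3. Integration between disjoint intervals

Let $K(s,t)=|B_s-B_t|^{-2}$. In this section $U,U'$ are disjoint nonempty intervals, and $m=\min(|U|,|U'|)$.

**Lemma 3.1.** For $0<a\le b$, let $H(a,b)=\int_a^b|B_s|^{-2}ds$ and $x=\log(b/a)$. Then
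$$\mathbb EH(a,b)=x/2,\qquad \|H(a,b)\|_p\le C_p(1+x),\qquad \operatorname{Var}H(a,b)=v(x),$$
where $\sqrt{v(x)}=\sqrt{x/2}+O(1)$. Furthermore,
$$\Big\|\iint_{U\times U'}K\Big\|_p\le C_p\,m\log(e/m).\tag{3.1}$$

*Proof.* The mean follows from $\mathbb E|B_s|^{-2}=1/(2s)$. By scaling, the variance depends only on $x$. Itô's formula gives
$$H(a,b)=\frac x2+\log\frac{|B_b|}{\sqrt b}-\log\frac{|B_a|}{\sqrt a}-\int_a^b\frac{B_s\cdot dB_s}{|B_s|^2}.$$
Each logarithm has a fixed law with all moments finite, and the stochastic integral has bracket $H=H(a,b)$. This proves the variance estimate. The Burkholder–Davis–Gundy inequality gives $\|H\|_{2p}\le C_p(1+x+\|H\|_p^{1/2})$, and the moment bound follows by induction.

For (3.1), suppose $|U|=m$. For $s\in U$, the variable $\int_{U'}K(s,t)\,dt$ is stochastically dominated by $H(\operatorname{dist}(s,U'),1)$. Now apply Minkowski's inequality. ∎

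Let $\phi_r(x)=(|x|\vee r)^{-2}$ and $r_j=2^{-j/10}$. Define a step kernel on $U\times U'$ by
$$K^{(j)}=\phi_{r_j}(B_{\min D}-B_{\min E})\quad\text{on }D\times E,\qquad D\in\mathcal D_j(U),\ E\in\mathcal D_j(U').$$

**Lemma 3.2.** (a) We have $\|\iint_{U\times U'}K^{(j)}\|_p\le C_p\,m\log(e/m)$. For all $p,\varepsilon$ there is $\theta>0$ such that
$$Z_j:=\iint_{U\times U'}|K^{(j)}-K|\quad\text{satisfies}\quad\|Z_j\|_p\le Cm^{1-\varepsilon}2^{-\theta j}.$$

(b) If $m\ge L^{-A}$, $2^j\le L^A$ and $n\ge n_0(A)$, then
$$\Big\|\iint_{U\times U'}|K_n-K^{(j)}|\,d\lambda_n\,d\lambda_n\Big\|_p\le C_p\,L\,r_j^{1/(2p)}.$$

*Proof.* Write $r=r_j$. The function $\phi_r$ is $2r^{-3}$-Lipschitz, and the $\frac25$-Hölder norm of $B$ has all moments. Hence
$$\Big\|\sup_{U\times U'}|K^{(j)}(s,t)-\phi_r(B_s-B_t)|\Big\|_p\le C_pr^{-3}2^{-2j/5}=C_pr.\tag{3.2}$$
We also use Hölder interpolation: for $0<\vartheta<1/p$ there is $p'<\infty$ with
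$$\|Z\|_p\le\|Z\|_1^{\vartheta}\|Z\|_{p'}^{1-\vartheta}.\tag{3.3}$$

(a) By (3.1) and (3.2), both $\iint K^{(j)}$ and $Z_j$ have $L^{p'}$ norm at most $Cm\log(e/m)$, for every $p'$. Since $0\le|x|^{-2}-\phi_r(x)\le r|x|^{-3}$ and the intervals are disjoint,
$$\mathbb EZ_j\le Cr+Cr\iint_{U\times U'}|s-t|^{-3/2}\,ds\,dt\le Cr.$$
Apply (3.3) with $\vartheta$ small.

(b) Call the integral $Z$. For $s=i/n\in U$ and $t=l/n\in U'$, put $d=|i-l|$ and $x=(Y_i-Y_l)/\sqrt n$. For large $n$ we have $r\ge n^{-1/2}$. Lemma 2.1, (2.3) and (1.3) give, respectively,
$$\mathbb E|K_n(s,t)-\phi_{1/\sqrt n}(x)|\le Cnd^{-1-\theta_0},\qquad \mathbb E|\phi_{1/\sqrt n}(x)-\phi_r(x)|\le Cr(n/d)^{3/2},$$
$$\mathbb E|\phi_r(x)-\phi_r(B_s-B_t)|\le Cr^{-3}n^{1/(2+\delta)-1/2}.$$
There are at most $d$ pairs $(i,l)$ at distance $d$. Using also (3.2), and that $1/r$ is at most a power of $L$, we obtain
$$\mathbb EZ\le C\big(n^{-\theta_0}+r+r^{-3}n^{1/(2+\delta)-1/2}\big)\le Cr.$$

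By (2.4), for arbitrary $U,U'$,
$$\Big\|\iint_{U\times U'}K_n\,d\lambda_n\,d\lambda_n\Big\|_{p'}\le CL(m+1/n).\tag{3.4}$$
Every cell $D$ has length at least $1/n$, so $\lambda_n(D)\le2|D|$. Together with (a), this gives $\|Z\|_{p'}\le CL$. Apply (3.3) with $\vartheta=1/(2p)$. ∎

A family of random variables $\alpha(D)$, indexed by the subintervals of an interval, is *additive* if $\alpha(D\cup E)=\alpha(D)+\alpha(E)$ almost surely for each adjacent pair $D,E$. It is *admissible* if in addition
$$\|\alpha(D)\|_p\le C_{p,\varepsilon}|D|^{1-\varepsilon}\quad\text{for all }p<\infty,\ \varepsilon\in(0,1).$$
For additive $\alpha$ on $U$ and $\beta$ on $U'$, set
$$Q^j(\alpha,\beta)=\sum_{D\in\mathcal D_j(U)}\sum_{E\in\mathcal D_j(U')}K^{(j)}\big|_{D\times E}\ \alpha(D)\beta(E),\qquad [\alpha]_j=\max_{D\in\mathcal D_j(U)}\frac{|\alpha(D)|}{|D|}.$$
For $p'\ge p$ we have
$$\|[\alpha]_j\|_p\le2^{j/p'}\max_D\|\alpha(D)\|_{p'}/|D|.\tag{3.5}$$
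No independence between $\alpha$, $\beta$ and $B$ is assumed below.

**Lemma 3.3.** If $\alpha,\beta$ are admissible, then $Q^j(\alpha,\beta)$ converges in every $L^p$ to a limit $Q=Q_{U,U'}(\alpha,\beta)$. It has the following properties.

1. $\|Q\|_p\le Cm^{1-\varepsilon}$ and $\|Q-Q^j\|_p\le C2^{-\theta j}$ for some $\theta=\theta(p)>0$. The constants depend only on $p$, $\varepsilon$ and the admissibility constants.
2. If $\alpha,\beta$ have almost surely bounded densities, then $Q=\iint_{U\times U'}K\,d\alpha\,d\beta$.
3. Suppose $\alpha^\eta$ are uniformly admissible and $\alpha^\eta(D)\to\alpha(D)$ in every $L^p$, for each $D$. Then $Q(\alpha^\eta,\beta)\to Q(\alpha,\beta)$ in every $L^p$. The same holds in the second argument.

*Proof.* We have $|Q^0|\le|\alpha(U)\beta(U')|$ and, by additivity,
$$|Q^{j+1}-Q^j|\le[\alpha]_{j+1}[\beta]_{j+1}(Z_j+Z_{j+1}).$$
By (3.5), each bracket has $L^{3p}$ norm at most $C(2^j/m)^{\varepsilon'}$, for any $\varepsilon'>0$. Lemma 3.2(a) gives $\|Z_j\|_{3p}\le Cm^{1-\varepsilon/2}2^{-\theta j}$. Taking $\varepsilon'=\min(\varepsilon,\theta)/4$, we get
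$$\|Q^{j+1}-Q^j\|_p\le Cm^{1-\varepsilon}2^{-\theta j/2}.$$
This proves convergence and property 1. Property 2 follows from $Z_j\to0$ in probability. Property 3 holds for each $Q^j$, and passes to the limit by property 1. ∎

The next lemma gains one order of accuracy.

**Lemma 3.4.** Let $N\ge0$. Let $\nu,\nu'$ be random measures on $U,U'$, depending on $n$, with $0\le\nu,\nu'\le\kappa\lambda_n$. Suppose that $\alpha_a,\beta_b$ are admissible and that, for subintervals $D\subset U$ and $E\subset U'$,
$$\nu(D)=\sum_{a=1}^Ng^a\alpha_a(D)+O_*(|D|L^{-N-1}),\qquad \nu'(E)=\sum_{b=1}^Ng^b\beta_b(E)+O_*(|E|L^{-N-1}).$$
Then
$$\iint_{U\times U'}K_n\,d\nu\,d\nu'=\sum_{\substack{a,b\ge1\\a+b\le N+1}}g^{a+b}Q_{U,U'}(\alpha_a,\beta_b)+O_*(mL^{-N-2}).$$
The estimate is uniform over any family for which the hypotheses are uniform.

*Proof.* Fix $p$, $\varepsilon$ and $A\ge1$. If $m<L^{-2A}$, the integral and the sum both have $L^p$ norm $O(L^{-A})$, by (3.4) and Lemma 3.3.

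Suppose $m\ge L^{-2A}$. Choose $j$ with $L^{A_1}\le2^j<2L^{A_1}$. If $A_1=A_1(p,A)$ is large enough, Lemmas 3.2(b) and 3.3 let us replace the integral by $Q^j(\nu,\nu')$, and each $Q$ by $Q^j$, at a cost $O(L^{-A})$ in $L^p$.

Let $\rho=\nu-\sum_a g^a\alpha_a$ and $\rho'=\nu'-\sum_b g^b\beta_b$. The number of cells and their inverse lengths are bounded by a fixed power of $L$. Hence (3.5), with $p'$ large, gives
$$\|[\alpha_a]_j\|_{3p}+\|[\beta_b]_j\|_{3p}\le CL^\varepsilon,\qquad \|[\rho]_j\|_{3p}+\|[\rho']_j\|_{3p}\le CL^{-N-1+\varepsilon}.$$
We always have $|Q^j(\alpha,\beta)|\le[\alpha]_j[\beta]_j\iint K^{(j)}$, and here $\|\iint K^{(j)}\|_{3p}\le CmL^\varepsilon$.

Expand $Q^j(\nu,\nu')$ by bilinearity and use $g\le C/L$. Every term other than the terms $g^{a+b}Q^j(\alpha_a,\beta_b)$ with $a+b\le N+1$ has $L^p$ norm at most $CmL^{-N-2+3\varepsilon}$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

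## 4. Expansion of the equilibrium measure

For a function $f$ on $[0,1]$, define
$$\partial f(s,t)=f(s)+f(t)-f(s+t)$$
on the triangle $s,t\ge0$, $s+t\le1$. We first invert this operation.

**Lemma 4.1.** There is a linear map $\mathcal I$ from bounded functions on the triangle to bounded functions on $[0,1]$ such that:

1. $(\mathcal I\partial f)(t)=f(t)-tf(1)$ for every bounded $f$.
2. If $|\Delta(s,t)|\le a(s+t)^{1-\varepsilon}+b$ with $0<\varepsilon<1$, then $|\mathcal I\Delta(t)|\le C_\varepsilon at^{1-\varepsilon}+3b$.
3. If $\Delta(0,0)=\Delta(1,0)=0$, then $\mathcal I\Delta(1)=0$.

*Proof.* Let $\sigma(t)=2\min(t,1-t)$. For $t\le\frac12$, put $\iota(t)=1$ and $\omega(t)=\frac12\Delta(t,t)$. For $t>\frac12$, put $\iota(t)=-1$ and $\omega(t)=\Delta(t,1-t)-\frac12\Delta(1-t,1-t)$. By contraction, the equation
$$\psi(t)=\omega(t)+\tfrac12\iota(t)\psi(\sigma(t))$$
has a unique bounded solution, which we call $\mathcal I\Delta$.

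If $\Delta=\partial f$, substitution shows that $f(t)-tf(1)$ solves the equation. This proves 1. Iterating the equation gives $|\psi(t)|\le\sum_{i\ge0}2^{-i}|\omega(\sigma^i(t))|$, which proves 3. It also proves 2, because $|\omega(t)|\le3at^{1-\varepsilon}+\frac32b$ and $\sigma^i(t)\le2^it$. ∎

We now define Brownian functionals $\Gamma_k(I,J)$ for intervals $J\subset I$. Set $\Gamma_1(I,J)=|J|$. For $k\ge2$, define successively
$$T_k(I,J)=\sum_{\substack{a,b\ge1\\a+b=k}}Q_{J,I\setminus J}\big(\Gamma_a(J,\cdot),\Gamma_b(I,\cdot)\big),\tag{4.1}$$
$$X_k(J,J')=T_k(J\cup J',J)+T_k(J\cup J',J')\qquad(J,J'\text{ adjacent}),\tag{4.2}$$
$$\Delta_k(s,t)=\mathbb EX_k([0,s),[s,s+t)),\qquad\psi_k=\mathcal I\Delta_k,\tag{4.3}$$
$$\Gamma_k(I,I)=\psi_k(|I|)-\sum_{i\ge0}\sum_{D\in\mathcal D_i(I)}\overline{X_k(D_-,D_+)},\tag{4.4}$$
$$\Gamma_k(I,J)=\Gamma_k(J,J)-T_k(I,J).\tag{4.5}$$
In (4.1), $Q$ is summed over the at most two components of $I\setminus J$, and empty intervals contribute zero. These definitions do not involve the walk.

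**Proposition 4.2.** The recursion is well defined. Each $\Gamma_k(I,\cdot)$ is admissible, uniformly in $I$, and depends only on the increments of $B$ in $I$. For every $N\ge0$,
$$\mu_n^I(J)=\sum_{k=1}^Ng^k\,\Gamma_k(I,J)+O_*(|J|L^{-N-1}).\tag{4.6}$$

*Proof.* We use induction on $N$.

**The case $N=0$.** Fix $A$. If $|J|\le L^{-A}$, use (2.5). Otherwise choose $j$ with $2^j\asymp L^{2A}$. By (2.7) and (2.8),
$$0\le\mu_n^I(J)\le M_n(J)\le\sum_{D\in\mathcal D_j(J)}M_n(D).$$
By Lemma 2.2, the last sum has mean $|J|\,g(n2^{-j}|J|)+O(2^j/n)\le C|J|/L$. By (2.2) and (2.5), for any interval $J$ and $2^j\le n$,
$$\Big\|\sum_{D\in\mathcal D_j(J)}\overline{M_n(D)}\Big\|_p\le C2^{-j/2}.\tag{4.7}$$
This proves (4.6) for $N=0$.

Now assume (4.6) at order $N$, and the stated properties of $\Gamma_1,\dots,\Gamma_N$.

**Step 1: the next coefficient.** Let $2\le k\le N+1$. By Lemma 3.3, $T_k(I,J)$ is well defined, depends only on the increments in $I$, and satisfies $\|T_k(I,J)\|_p\le C|J|^{1-\varepsilon}$. Lemma 4.1 gives $|\psi_k(t)|\le Ct^{1-\varepsilon}$ and $\psi_k(1)=0$.

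For fixed $i$, the summands in (4.4) are independent. Thus (2.2) gives
$$\Big\|\sum_{D\in\mathcal D_i(I)}\overline{X_k(D_-,D_+)}\Big\|_p\le C2^{i/2}(2^{-i}|I|)^{1-\varepsilon}\le C2^{-i/4}|I|^{1-\varepsilon}\qquad(\varepsilon\le\tfrac14).\tag{4.8}$$
So (4.4) converges in every $L^p$, and $\Gamma_k$ has the required bound and measurability. Additivity is proved in Step 5.

**Step 2: the quadratic term.** Apply Lemma 3.4 to $\mu_n^J$ and to the restriction of $\mu_n^I$ to each component of $I\setminus J$. This gives
$$\tau_n(I,J)=\sum_{k=2}^{N+1}g^kT_k(I,J)+O_*(|J|L^{-N-2}),\tag{4.9}$$
and hence
$$\chi_n(J,J')=\sum_{k=2}^{N+1}g^kX_k(J,J')+O_*(|J\cup J'|L^{-N-2}).\tag{4.10}$$

**Step 3: the centred mass.** Fix $A$ and choose $j$ with $2^j\asymp L^{4A}$. Iterating (2.8),
$$\overline{M_n(I)}=\sum_{D\in\mathcal D_j(I)}\overline{M_n(D)}-\sum_{i<j}\sum_{D\in\mathcal D_i(I)}\overline{\chi_n(D_-,D_+)}.$$
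The first sum has norm $O(L^{-A})$ by (4.7). Insert (4.10) in the second. The errors have total norm at most $C(j|I|L^{-N-2+\varepsilon}+2^jL^{-5A})$, and $j=O(\log L)$. By (4.8), extending the resulting sums to all $i\ge0$ costs $O(L^{-A})$. Therefore
$$\overline{M_n(I)}=\sum_{k=2}^{N+1}g^k\,\overline{\Gamma_k(I,I)}+O_*(|I|L^{-N-2}).\tag{4.11}$$

**Step 4: the mean mass.** Taking expectations in (2.8) and (4.10) gives
$$\partial f_n(s,t)=\sum_{k=2}^{N+1}g^k\Delta_k(s,t)+O_*((s+t)L^{-N-2}).$$
Apply $\mathcal I$. Since $f_n(1)=g$, Lemma 4.1 and (2.1) yield
$$f_n(t)=tg+\sum_{k=2}^{N+1}g^k\psi_k(t)+O_*(tL^{-N-2}).\tag{4.12}$$

**Step 5: conclusion.** Equations (4.11) and (4.12) give (4.6) at order $N+1$ when $J=I$. The general case follows from (2.7), (4.9) and (4.5).

It remains to prove additivity. For adjacent $J,J'\subset I$, let
$$R=\Gamma_{N+1}(I,J\cup J')-\Gamma_{N+1}(I,J)-\Gamma_{N+1}(I,J').$$
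The measure $\mu_n^I$ and the lower coefficients are additive, so the expansion just proved gives $g^{N+1}\|R\|_2\le CL^{-N-3/2}$. Since $g\ge c/L$ and $\|R\|_2$ does not depend on $n$, we have $R=0$ almost surely. ∎

For $k\ge2$, define
$$\gamma_k=\Gamma_k([0,1),[0,1)).$$
These variables are centred, because $\psi_k(1)=0$.

## 5. The second and third coefficients

For $0<\eta<1$, let $K^\eta(s,t)=K(s,t)\mathbf 1\{|s-t|>\eta\}$ and
$$V_I^\eta(t)=1+\log\eta+\int_IK^\eta(s,t)\,ds\qquad(t\in I).$$
Brownian motion in $\mathbb R^4$ has no double points [9], so $V_I^\eta$ is almost surely bounded. Lemma 3.1 gives $\|V_I^\eta(t)\|_p\le C\log(e/\eta)$.

**Proposition 5.1.** We have
$$\psi_2(t)=-t\log t,\qquad\psi_3(t)=t\log^2t+t\log t.\tag{5.1}$$
The formulas for $\gamma_2$ and $\gamma_3$ in Theorem 1 hold, and, in every $L^p$,
$$\Gamma_2(I,J)=-\lim_{\eta\downarrow0}\int_JV_I^\eta.\tag{5.2}$$

*Proof.* **Second order.** By Lemma 3.3(2), $T_2(I,J)=\iint_{J\times(I\setminus J)}K$ and $X_2(J,J')=2\iint_{J\times J'}K$. Thus
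$$\Delta_2(s,t)=\int_0^s\!\!\int_0^t\frac{du\,du'}{u+u'}=(s+t)\log(s+t)-s\log s-t\log t.$$
Lemma 4.1(1) gives $\psi_2(t)=-t\log t$. For $I=[0,1)$, the expression (4.4) is $-2\pi^2$ times the series that defines $\gamma_G([0,1]^2)$ in [4].

Put $\Gamma_2^\eta(I,J)=-\int_JV_I^\eta$. Splitting the domain of integration gives
$$\Gamma_2^\eta(I,J)=\mathbb E\Gamma_2^\eta(J,J)-2\sum_{i\ge0}\sum_{D\in\mathcal D_i(J)}\overline{\iint_{D_-\times D_+}K^\eta}-\iint_{J\times(I\setminus J)}K^\eta.$$
The expectation on the right equals $-|J|\log|J|-\eta$ if $|J|>\eta$, and $-|J|(1+\log\eta)$ otherwise. Since $0\le K^\eta\le K$, (3.1) and (2.2) give the bound (4.8) for the levels of this series, uniformly in $\eta$. Hence $\Gamma_2^\eta(I,\cdot)$ is admissible uniformly in $\eta$ and $I$. Dominated convergence gives (5.2).

**Third order: the centred part.** Let $\Lambda^\eta(I)=\int_I(V_I^\eta)^2$. If $I$ is the disjoint union of intervals $J$ and $J'$, put
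$$X^\eta(J,J')=\Lambda^\eta(J)+\Lambda^\eta(J')-\Lambda^\eta(I).$$
For $s\in J$ we have $V_I^\eta(s)-V_J^\eta(s)=\int_{J'}K^\eta(s,t)\,dt$, and similarly on $J'$. Factoring the differences of squares gives
$$X^\eta(J,J')=-\iint_{J\times J'}K^\eta(s,t)\big[V_J^\eta(s)+V_I^\eta(s)+V_{J'}^\eta(t)+V_I^\eta(t)\big]\,ds\,dt.$$
Replace the factor $K^\eta(s,t)$ by $K(s,t)$. By Lemma 3.1 and Cauchy–Schwarz, the error has $L^p$ norm at most
$$C\log(e/\eta)\int_0^\eta\big(1+\log(\eta/u)\big)\,du\le C\eta\log(e/\eta).$$
By Lemma 3.3(2), the resulting expression is (4.2) for $k=3$, with $\Gamma_2^\eta$ in place of $\Gamma_2$. Lemma 3.3(3) therefore gives
$$X^\eta(J,J')\to X_3(J,J')\quad\text{in every }L^p.\tag{5.3}$$

If $|I|\le\eta$, then $X^\eta(J,J')=0$ and $\Lambda^\eta(I)$ is deterministic. If $|I|>\eta$, the error bound above and Lemma 3.3(1) give $\|X^\eta(J,J')\|_p\le C|I|^{1-\varepsilon}$. Hence
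$$\overline{\Lambda^\eta([0,1))}=-\sum_{i\ge0}\sum_{D\in\mathcal D_i([0,1))}\overline{X^\eta(D_-,D_+)},$$
and the levels satisfy (4.8) uniformly in $\eta$. By (5.3) and dominated convergence, the right side tends to $\gamma_3$ in every $L^p$.

**Third order: the mean.** Extend the function $v$ of Lemma 3.1 by zero to negative arguments. The increments before and after time $u$ are independent, so
$$\mathbb EV^\eta_{[0,t)}(u)=1+\tfrac12\log(u\vee\eta)+\tfrac12\log((t-u)\vee\eta),$$
$$\operatorname{Var}V^\eta_{[0,t)}(u)=v(\log(u/\eta))+v(\log((t-u)/\eta)).$$
The function $1+\frac12\log(u(1-u))$ has integral zero on $[0,1]$. Let $c_0$ be the integral of its square. With $x=\log(1/\eta)$, we obtain for fixed $t>0$
$$\mathbb E\Lambda^\eta([0,t))=t\log^2t+c_0t+t\,\tilde v(x+\log t)+o(1),\qquad \tilde v(x):=2\int_0^1v(x+\log u)\,du.$$
Lemma 3.1 and dominated convergence give $\tilde v(x)/x\to1$ as $x\to\infty$.

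By (5.3), for fixed $s,t>0$ with $s+t\le1$, the quantity
$$s\,\tilde v(x+\log s)+t\,\tilde v(x+\log t)-(s+t)\,\tilde v(x+\log(s+t))\tag{5.4}$$
converges as $x\to\infty$ to $\Delta_3(s,t)-\partial[u\log^2u](s,t)$. We can therefore compute its limit by Cesàro averaging. For every real $a$,
$$\frac1R\int_0^R\big(\tilde v(x+a)-\tilde v(x)\big)\,dx=\frac1R\int_R^{R+a}\tilde v(x)\,dx+o(1)\longrightarrow a .$$
So the limit of (5.4) is $s\log s+t\log t-(s+t)\log(s+t)$. Thus $\Delta_3=\partial[u\log^2u+u\log u]$, and Lemma 4.1(1) gives the formula for $\psi_3$. ∎

The term $t\log t$ in $\psi_3$ comes from the variance of the potential $V^\eta_I$. It produces the $\log\log n$ correction.

## 6. Proofs of the main results

We use the following consequence of Lagrange interpolation. For $a_0,\dots,a_N$ in a normed space,
$$\sup_{0<x\le h}\Big\|\sum_{k=0}^Na_kx^k\Big\|\le b\quad\Longrightarrow\quad\|a_k\|\le C_Nb\,h^{-k}.\tag{6.1}$$
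The function $g$ is continuous and positive, and tends to $0$. So as $n$ ranges over any half-line $[n_0,\infty)$, $g(n)$ takes every value in some interval $(0,x_0]$.

### Proof of Theorem 1

For real $n$, define
$$\mathcal E(n)=M_n([0,1))-g(n)-\sum_{k=2}^Ng(n)^k\gamma_k(W^{(n)}).$$
Proposition 4.2 at order $N+1$ gives $\|\mathcal E(n)\|_p\le CL^{-N-1}$. For integer $n$, the quantities $M_n([0,1))$ and $g(n)$ differ by at most $\kappa/n$ from $\kappa\,\mathrm{Cap}(\mathcal R_n)/n$ and $g_n$. This proves the $L^p$ statement. The formulas for $\gamma_2$ and $\gamma_3$ were proved in Section 5.

For the almost sure statement, let $\zeta_k(u)=\gamma_k(W^{(e^u)})$. This process is stationary by Brownian scaling. For $0<h\le1$ we have the deterministic bound
$$|M_{ne^h}([0,1))-M_n([0,1))|+|g(ne^h)-g(n)|\le C(h+1/n).$$
Subtract the expansions at $ne^h$ and $n$, and use stationarity. For every $N'\geq 2$ and $0<x\le x_0$, this gives
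$$\Big\|\sum_{k=2}^{N'}x^k\big(\zeta_k(h)-\zeta_k(0)\big)\Big\|_p\le C(h+x^{N'+1}).$$
Given $k$, take $N'=2k-1$ and apply (6.1) on $(0,x_0h^{1/(2k)}]$. We obtain $\|\zeta_k(h)-\zeta_k(0)\|_p\le Ch^{1/2}$ for every $p$.

By Kolmogorov's criterion, $\zeta_k$ has a continuous version whose $\frac13$-Hölder norm on $[u,u+2]$, including the supremum norm, has all moments. By stationarity and Borel–Cantelli, this norm is almost surely $O(u)$ as $u\to\infty$. Passing to this version does not affect the countably many integer values of $n$.

Let $u_i=i^\theta$ with $0<\theta<1$, so that $u_{i+1}-u_i\le u_i^{1-1/\theta}$. If $\theta$ is small enough, the preceding bounds show that the oscillation of $u\mapsto\mathcal E(e^u)$ on $[u_i,u_{i+1}]$ is almost surely $O(u_i^{-N-1})$. Finally,
$$\mathbb P\big(|\mathcal E(e^{u_i})|>u_i^{-N-1+\varepsilon}\big)\le C_p\,i^{-\theta\varepsilon p},$$
which is summable for large $p$. Borel–Cantelli completes the proof. ∎

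### Proof of Theorem 2

Let $\ell(n)=1/g(n)\asymp L$. By (4.12), for fixed $t\in(0,1]$ and every $N$,
$$g(nt)=g+\sum_{k=2}^N\frac{\psi_k(t)}t\,g^k+O(g^{N+1}).\tag{6.2}$$
Thus $\ell(nt)-\ell(n)$ has a universal asymptotic expansion in powers of $1/\ell(n)$. By (5.1), it begins
$$\ell(nt)=\ell(n)+\log t-\frac{\log t}{\ell(n)}+O(L^{-2}).$$
With $\Phi_0(x)=x+\log x$, it follows that
$$\Phi_0(\ell(nt))-\Phi_0(\ell(n))=\log t+O(L^{-2}).\tag{6.3}$$

Take $t=1/2$. The left side of (6.3) has a universal expansion in powers of $1/\ell(n)$. So does $\ell(n/2)^{-k}-\ell(n)^{-k}$, whose leading term is $k(\log2)\,\ell(n)^{-k-1}$. We can therefore choose universal constants $b_1,b_2,\dots$ successively so that $\Phi_N(x)=\Phi_0(x)+\sum_{k=1}^Nb_kx^{-k}$ satisfies
$$\Phi_N(\ell(n/2))-\Phi_N(\ell(n))=-\log2+O(L^{-N-2}).$$

Put $z_N(n)=\Phi_N(\ell(n))-\log n$. Then $z_N(2n)-z_N(n)=O(L^{-N-2})$. Summing along the sequence $2^in$, we see that $c(n)=\lim_{i\to\infty}z_N(2^in)$ exists and that
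$$z_N(n)=c(n)+O(L^{-N-1}).$$
The limit does not depend on $N$, because $z_N-z_0\to0$. Applying (6.3) at $2^in$ and letting $i\to\infty$ shows that $c(nt)=c(n)$ for every fixed $t\in(0,1]$. So $c(n)$ is a constant $c_S$. Since $g_n=g(n)+O(1/n)$, this proves (1.4).

To obtain (1.5), write $\ell(n)=L(1+w)$, $x=1/L$ and $y=\log L-c_S$. By (1.4), $w\to0$ and
$$w+x\log(1+w)+\sum_{k=1}^Nb_kx^{k+1}(1+w)^{-k}=-xy+O(x^{N+2}).$$
The analytic implicit function theorem gives
$$Lg(n)=(1+w)^{-1}=\Psi(x,xy)+O(x^{N+2}),$$
where $\Psi$ is universal and analytic near $(0,0)$, and $\Psi(0,z)=1/(1-z)$. The homogeneous part of $\Psi$ of degree $k$, evaluated at $(x,xy)$, is $x^kP_k(y)$ with $P_k$ monic of degree $k$. It involves only $b_1,\dots,b_{k-1}$, so it does not depend on $N\ge k$. Taylor's theorem gives (1.5). Through degree two, $\Psi(x,z)=1+z+z^2-xz+b_1x^2$, which gives $P_0$, $P_1$ and $P_2$. ∎

### Proof of Corollary 3

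The first assertion follows from Theorem 1 with $N=2$ and (1.5) with $N=1$.

For the second, Theorems 1 and 2 give, in $L^p$,
$$\frac{\kappa L^2}n\,\overline{\mathrm{Cap}(\mathcal R_n)}=(Lg_n)^2\gamma_2(W^{(n)})+O(1/L),\qquad (Lg_n)^2=1+\frac{2\log L}L+O(1/L).$$
For $a\ge1$, the $p$-Wasserstein distance between the laws of $a\gamma_2$ and $\gamma_2$ is exactly $(a-1)\|\gamma_2\|_p$. The obvious coupling gives the upper bound, and the triangle inequality for $\|\cdot\|_p$ gives the lower bound. ∎

### Proof of Theorem 4

For real $n$, put $q_n=q(\lfloor n\rfloor,\lfloor n\rfloor)$. If the event defining $q(a,b)$ holds but the one defining $q(a+1,b)$ fails, then $S^1_{a+1}\in S^3[0,\infty)$. So (2.3) gives
$$0\le q(a,b)-q(a+1,b)\le\mathbb EG(S_{a+1})\le C/(a+1).$$
The analogous bound holds in the second variable.

Work at scale $2n$, with $I=[0,1)$ and $J_\eta=[\frac12,\frac12+\eta)$ for $0<\eta\le\frac14$. Viewing the walk forwards and backwards from time $i$ gives $\mathbb Ee^I(i)=q(\lceil2n\rceil-1-i,\,i)$. Hence
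$$\eta^{-1}\mathbb E\mu_{2n}^I(J_\eta)=\kappa q_n+O\big(\eta+(n\eta)^{-1}\big).$$
Let $x=g(2n)$ and $\rho_k(\eta)=\eta^{-1}\mathbb E\Gamma_k(I,J_\eta)$. By Proposition 4.2, for all $N$ and $A$, uniformly in $\eta$,
$$\Big|\kappa q_n-\sum_{k=1}^N\rho_k(\eta)x^k\Big|\le C\big(\eta+x^{N+1/2}+x^A/\eta\big).\tag{6.4}$$

Given $k$, take $N=2k$ and $A=4k$, and subtract (6.4) for $\eta$ and $\eta/2$. The resulting polynomial in $x$ is $O(\eta)$ on $(0,x_0\eta^{1/(2k)}]$. By (6.1), $|\rho_k(\eta)-\rho_k(\eta/2)|\le C\eta^{1/2}$. So there are universal constants $\rho_k$ with $\rho_k(2^{-j})=\rho_k+O(2^{-j/2})$.

Now use (6.4) at order $N+1$, with a dyadic $\eta\asymp x^{2N+2}$ and $A$ large. This gives
$$\kappa q_n=\sum_{k=1}^N\rho_kx^k+O(x^{N+1}).$$
Clearly $\rho_1=1$. By (5.2),
$$\rho_2=-\lim_{\eta\downarrow0}\frac1\eta\int_{J_\eta}\Big(1+\tfrac12\log(u(1-u))\Big)du=\log2-1 .$$
Finally, apply (6.2) at scale $2n$ with $t=1/2$, and invert the series. This expands $x$ in powers of $g=g(n)$ with universal coefficients, beginning $x=g-g^2\log2+\cdots$. Substitution gives the stated expansion, whose first terms are $g-g^2$. The last assertion follows from Theorem 2. ∎
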